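# The sharp convergence threshold for Nesterov acceleration of nonlinear Landweber iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when Nesterov's method, with its unmodified momentum $(k-1)/(k+\alpha-1)$, is a regularization method for nonlinear ill-posed equations that satisfy the tangential cone condition with constant $\eta\in(0,1)$. Local convergence holds for all such operators with Lipschitz derivative if and only if $(\alpha-1)(1-\eta)>1$. Convergence is then strong, and the discrepancy principle stops after $o(1/\delta)$ steps. If Lipschitz continuity is weakened to Hölder continuity, the method can diverge for every $\alpha>1$ and every $\eta>0$. Under the classical source and range conditions we also prove order-optimal rates, with the square root of Landweber's iteration count.

## 1. Problem and results

Let $F$ map between real Hilbert spaces, let $F(x^\dagger)=y$, and let $|y^\delta-y|\le\delta$. We write $|\cdot|$ for Hilbert norms and $\|\cdot\|$ for operator norms. For $\alpha>1$, Nesterov's acceleration [1] of Landweber iteration is
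$$
z_k=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}=z_k-F'(z_k)^*(F(z_k)-y^\delta),\qquad \beta_k=\frac{k-1}{k+\alpha-1},\tag{1}
$$
with $x_{-1}=x_0$. The step size is absorbed into $F$. For $\delta>0$, the discrepancy principle returns $z_{k_*}$, where $k_*$ is the first index with $|F(z_k)-y^\delta|\le\tau\delta$. For $\delta=0$ we put $k_*=\infty$.

The standard hypothesis in nonlinear iterative regularization is the tangential cone condition
$$
|F(\tilde x)-F(x)-F'(x)(\tilde x-x)|\le\eta\,|F(\tilde x)-F(x)|.\tag{TC$_\eta$}
$$
It does not make the least-squares functional convex.

### Previous results

- Hanke, Neubauer and Scherzer [2] proved that Landweber iteration regularizes if $\eta<1/2$ and $\tau>2(1+\eta)/(1-2\eta)$. It stops after $O(\delta^{-2})$ steps, and after $O(\delta^{-2/(2\mu+1)})$ steps under the range and source conditions of Theorem 3.
- For *linear* $F$, iteration (1) was analysed by Neubauer [3] and Kindermann [4]. The latter obtained optimal rates with the discrepancy principle for $\alpha\ge2+4\mu$.
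- Hubmer and Ramlau [5] proved convergence under the cone condition when the momentum satisfies a coupling condition that forces the error to decrease. They point out in [6, §1] that this does not cover Nesterov's momentum, which performs best numerically. In [6] they treat a projected version of (1) for $\alpha>3$, assuming a locally *convex* residual functional, and obtain weak convergence.
- Later accelerated methods analysed under the cone condition adapt or safeguard the extrapolation [7–10].

To my knowledge, neither a convergence proof nor a counterexample was known for (1) under the cone condition. Even for convex functionals, Nesterov's method need not converge strongly [11].

### New results

**Assumption A.** On the closed ball $B$ of radius $\rho$ about $x^\dagger$, $F$ is Fréchet differentiable, $\|F'\|\le q<1$, $F'$ is $L$-Lipschitz, and (TC$_\eta$) holds with $\eta<1$.

Put $A=F'(x^\dagger)$.

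**Theorem 1 (convergence).** Let Assumption A hold, and let $\alpha>1$, $\tau>1$ satisfy
$$
(\alpha-1)\Big(1-\eta-\frac{1+\eta}{\tau}\Big)>1.\tag{2}
$$
There is $c=c(\alpha,\eta,\tau,q)>0$ such that, if $|x_0-x^\dagger|\le c\min\{\rho,1/L\}$, the iterates stay in $B$ up to index $k_*$ and the following hold.

1. For exact data, $x_k$ and $z_k$ converge in norm to a solution $x_\infty$, and $|F(z_k)-y|=o(1/k)$.
2. For $\delta>0$, $k_*$ is finite, and $k_*=o(1/\delta)$ as $\delta\to0$. For any sequence of data with $\delta\to0$, the outputs $z_{k_*}$ have a subsequence converging in norm to a solution. Every such limit is either $x_\infty$ or an exact-data iterate $z_k$ that itself solves the equation.
3. If $\ker A\subset\ker F'(x)$ on $B$ and $x_0-x^\dagger\perp\ker A$, then $x_\infty=x^\dagger$ and $z_{k_*}\to x^\dagger$.

A parameter $\tau$ satisfying (2) exists exactly when $(\alpha-1)(1-\eta)>1$. For the customary value $\alpha=3$, (2) is precisely the condition on $\eta$ and $\tau$ in [2].

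**Theorem 2 (sharpness).** Let $\alpha>1$ and $\eta\in(0,1)$. Suppose that either

- **(a)** $(\alpha-1)(1-\eta)\le1$ and $\omega(t)=t$; or
- **(b)** $\omega:[0,\infty)\to[0,\infty)$ is nondecreasing, and $\omega(t)\to0$, $\omega(t)/t\to\infty$ as $t\downarrow0$.

Then there is an injective compact $C^1$ map $F:\ell^2\to\ell^2$ with $F(0)=0$ that satisfies, on all of $\ell^2$, condition (TC$_\eta$) and
$$\|F'(x)\|\le\tfrac12,\qquad \|F'(x)-F'(\tilde x)\|\le\omega(|x-\tilde x|),$$
and for which (1) with data $0$ is unbounded from some starting points arbitrarily close to $0$. With $y^\delta=0$ and $\delta$ small enough, these iterates leave any prescribed ball before the discrepancy principle stops them.

**Theorem 3 (optimal rates).** Let Assumption A and (2) hold. Suppose that
$$F'(x)=R_xA,\qquad \|R_x-I\|\le C_R|x-x^\dagger|\qquad(x\in B).$$
Let $x_0-x^\dagger=(A^*A)^\mu f$, where $0<\mu\le\frac12$ and $\alpha>2+4\mu$. If $|f|$ is sufficiently small and $0<\delta\le|f|$, then
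$$
k_*\le C\,(|f|/\delta)^{\frac1{2\mu+1}},\qquad |z_{k_*}-x^\dagger|\le C\,|f|^{\frac1{2\mu+1}}\delta^{\frac{2\mu}{2\mu+1}},
$$
with $C$ independent of $f$, $\delta$ and $y^\delta$.

### Ideas and credit

One step of the convergence proof uses a reflection argument of Kindermann [12] for gradient descent. He gives up monotonicity of the error and obtains summability from the decrease of the functional. He then gets strong convergence by testing earlier gradients against the *mirror image* of a later iterate in the solution. For (1) the functional does not decrease either. We therefore use an energy, and reflect only at record minima of residual plus momentum. Indices of minimal residual were already used in [2].

The energy is of the type used in [13, 14]. The threshold $\alpha>1+2/\gamma$ appears in [15] in decay rates for convex functions with a flatness exponent $\gamma$; here $\gamma=2(1-\eta)$. Lower curvature bounds have been used to analyse momentum methods in [16, 17]. In our setting the negative curvature at $z_k$ is at most $L|F(z_k)-y^\delta|$. The energy keeps this below a small multiple of $1/k$, which the vanishing friction can absorb.

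## 2. The energy estimate

Put $a=\alpha-1$, $t_k=k+a$, $J(x)=\frac12|F(x)-y^\delta|^2$, and
$$p_k=z_k-x_k,\qquad r_k=F(z_k)-y^\delta,\qquad g_k=F'(z_k)^*r_k,\qquad \Delta_k=F(x_k)-F(z_k).$$
In Sections 2–4 we have $a>1$, by (2). Iteration (1) gives $p_0=0$ and
$$x_{k+1}-x_k=p_k-g_k,\qquad t_{k+1}p_{k+1}=k(p_k-g_k).\tag{3}$$
For $z_k,\tilde x\in B$, the cone condition gives
$$\langle g_k,z_k-\tilde x\rangle\ge(1-\eta)|r_k|^2-(1+\eta)|r_k|\,|F(\tilde x)-y^\delta|.\tag{4}$$

Fix $\lambda\in(0,a)$ and a point $\hat x$. Put $\nu=a-\lambda$, $c_k=(k+\lambda)^2+\lambda\nu$, $e_k=x_k-\hat x$, and
$$Q_k=\tfrac12|\lambda e_k+t_kp_k|^2+\tfrac{\lambda\nu}2|e_k|^2,\qquad E_k=Q_k+c_{k-1}J(x_k),$$
$$U_k(\hat x)=|z_k-\hat x|+t_k(|p_k|+|r_k|).$$
If $x_k,z_k\in B$, then $|\Delta_k|\le|p_k|$. Hence, with $C=C(\alpha,\lambda)$,
$$C^{-1}U_k(\hat x)^2\le E_k\le C\,U_k(\hat x)^2.\tag{5}$$

**Lemma 4.** For $\varepsilon>0$ there are $k_0$ and $\sigma>0$, depending only on $\alpha,\lambda,q,\varepsilon$, with the following property. If $k\ge k_0$, $x_k,z_k,x_{k+1}\in B$ and $Lt_k|r_k|\le\sigma$, then
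$$E_{k+1}-E_k\le t_k\big(|r_k|^2-\lambda\langle g_k,z_k-\hat x\rangle\big)-(\nu-\varepsilon)t_k|p_k|^2-\tfrac12c_{k-1}|\Delta_k|^2.$$

*Proof.* Drop the index $k$ from $t,e,p,r,g,z,\Delta$. By (3),
$$\lambda e_{k+1}+t_{k+1}p_{k+1}=\lambda e+(k+\lambda)(p-g).$$
Expand the squares, and then use $e=z-\hat x-p$ and $t^2-c_k=\nu(2t-a)$:
$$
\begin{aligned}
Q_{k+1}-Q_k&=-\lambda t\langle g,e\rangle+\tfrac12c_k|p-g|^2-\tfrac12t^2|p|^2\\
&=-\lambda t\langle g,z-\hat x\rangle+(\lambda t-c_k)\langle g,p\rangle+\tfrac12c_k|g|^2-\nu(t-\tfrac a2)|p|^2.
\end{aligned}\tag{6}
$$
Since $|\Delta+F'(z)p|\le\frac L2|p|^2$,
$$J(x_k)=\tfrac12|r+\Delta|^2\ge\tfrac12|r|^2-\langle g,p\rangle-\tfrac L2|r||p|^2+\tfrac12|\Delta|^2.\tag{7}$$
Next, $F(x_{k+1})-y^\delta$ differs from $r-F'(z)g$ by at most $\frac L2|g|^2$, and
$$|r-F'(z)g|^2\le|r|^2-(2-q^2)|g|^2.$$
Put $b=(1-q^2)/2$, and choose $\sigma\le\varepsilon$ with $\sigma+\sigma^2/4\le b$. Since $L|g|\le L|r|\le\sigma$,
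$$J(x_{k+1})\le\tfrac12|r|^2-\tfrac{1+b}2|g|^2.\tag{8}$$

Combine (6), (7) and (8). For $k\ge1$ we have $0\le c_k-c_{k-1}\le2t$ and $c_{k-1}\le t^2$. We obtain the asserted bound, with its $|p|^2$ term replaced by
$$(\lambda t-c_k+c_{k-1})\langle g,p\rangle-\tfrac b2c_k|g|^2-\big(\nu t-\tfrac{\nu a}2-\tfrac{\sigma t}2\big)|p|^2.$$
The coefficient of $\langle g,p\rangle$ is $O(t)$, and $c_k$ is comparable to $t^2$. By Young's inequality, the first two terms sum to at most $C|p|^2$. The whole expression is therefore at most $-(\nu-\varepsilon)t|p|^2$ for large $k$. ∎

**Proposition 5.** Under the hypotheses of Theorem 1, $x_k,z_k\in B$ for $k\le k_*$. For every solution $\hat x\in B$ and all integers $0\le m\le n\le k_*$,
$$U_n(\hat x)^2+\sum_{k=m}^{n-1}t_k(|r_k|^2+|p_k|^2)\le C\,U_m(\hat x)^2,\qquad C=C(\alpha,\eta,\tau,q).\tag{9}$$

*Proof.* Assume $k_*>0$. Put $\theta=1-\eta-(1+\eta)/\tau$. By (2) we can choose $\lambda\in(1/\theta,a)$. Take $k_0,\sigma$ from Lemma 4 with $\varepsilon=\nu/2$. Call $k$ *good* if $z_k\in B$ and $U_k(x^\dagger)\le\min\{\rho/2,\sigma/L\}$.

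Let $k<k_*$ be good, and put $s=|p_k|+|r_k|$. By (3), $|p_{k+1}|\le s$ and $|z_{k+1}-z_k|\le2s$. Thus $x_k,x_{k+1},z_{k+1}\in B$ and $|r_{k+1}|\le3s$. Consequently
$$U_{k+1}(\hat x)\le10\,U_k(\hat x).\tag{10}$$
Since $\delta\le|r_k|/\tau$, (4) gives $\langle g_k,z_k-\hat x\rangle\ge\theta|r_k|^2$. If also $k\ge k_0$, Lemma 4 yields
$$E_{k+1}+(\lambda\theta-1)t_k|r_k|^2+\tfrac\nu2t_k|p_k|^2\le E_k.\tag{11}$$

Suppose that $n\le k_*$ and all $k<n$ are good. Use (10) for $k<k_0$, and (11) with (5) for $k\ge k_0$. This proves (9) for this $n$, with $C$ independent of $n$.

Moreover $|r_0|\le|x_0-x^\dagger|+|r_0|/\tau$, so $U_0(x^\dagger)\le C|x_0-x^\dagger|$. If $c$ is small, then $0$ is good, and (9) with $m=0$ shows that $n$ is good. Induction completes the proof. ∎

## 3. Proof of Theorem 1

Put $\zeta_k=z_k-x^\dagger$ and
$$w_k=a(x_k-x^\dagger)+t_kp_k=a\zeta_k+kp_k.$$
By (3),
$$w_{k+1}=w_k-t_kg_k.\tag{12}$$

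**Part 1.** Let $\delta=0$ and $S_k=t_k(|r_k|+|p_k|)$. By (9), $\sum S_k^2/t_k<\infty$, so $\liminf S_k=0$. If some $S_k$ vanishes, all later ones vanish. Hence there is an infinite set $\mathcal I$ of indices $m$ such that $S_m\le S_k$ for all $k\le m$. Along $\mathcal I$ we have $S_m\to0$. Thin out $\mathcal I$ so that $|\zeta_m|$ also converges along it.

For $m\in\mathcal I$, consider the mirror point $\tilde x=x^\dagger-\zeta_m\in B$. Two applications of the cone condition at $x^\dagger$ give the balancing estimate
$$|F(\tilde x)-y|\le\frac{|A\zeta_m|}{1-\eta}\le\frac{1+\eta}{1-\eta}|r_m|.$$
By (4), $\langle g_k,\zeta_k+\zeta_m\rangle\ge-C|r_k||r_m|$. Also $\langle g_k,\zeta_k\rangle\le(1+\eta)|r_k|^2$, and $|r_m|\le S_k/t_k$ for $k\le m$. Therefore
$$-t_k\langle g_k,\zeta_m\rangle\le C S_k^2/t_k\qquad(k\le m).$$
For $n<m$ in $\mathcal I$, summing (12) gives
$$a\langle\zeta_m-\zeta_n,\zeta_m\rangle\le C\sum_{k\ge n}S_k^2/t_k+\rho(S_n+S_m).$$
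The right side tends to $0$ as $n\to\infty$ in $\mathcal I$, uniformly in $m$. The identity
$$|\zeta_m-\zeta_n|^2=|\zeta_n|^2-|\zeta_m|^2+2\langle\zeta_m-\zeta_n,\zeta_m\rangle$$
now shows that $(z_m)_{m\in\mathcal I}$ is Cauchy. Its limit $x_\infty\in B$ is a solution, and $U_m(x_\infty)\to0$ along $\mathcal I$. By (9) with $\hat x=x_\infty$, $U_k(x_\infty)\to0$ along the whole sequence. This proves part 1.

**Part 2.** Since $|r_k|>\delta$ for $k<k_*$, (9) shows that $k_*<\infty$. It also gives, for $m\le k_*$ and every solution $\hat x\in B$,
$$|z_{k_*}-\hat x|^2+\tfrac12\delta^2(k_*^2-m^2)\le C\,U_m(\hat x)^2.\tag{13}$$
Take data with $\delta\to0$. Along a subsequence, $k_*$ is constant or tends to infinity. At each fixed index the iterates depend continuously on the data.

If $k_*=k$ is constant, the outputs converge to the exact-data iterate $z_k$. Its residual is zero by the stopping rule.

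If $k_*\to\infty$, use (13) with $\hat x=x_\infty$. Let first $\delta\to0$ and then $m\to\infty$. Part 1 gives $z_{k_*}\to x_\infty$ and $\delta k_*\to0$. Since the sequence of data was arbitrary, part 2 follows.

**Part 3.** All iterates lie in $x^\dagger+(\ker A)^\perp$. By the cone condition, every solution in $B$ lies in $x^\dagger+\ker A$. So every limit above equals $x^\dagger$. ∎

## 4. Proof of Theorem 3

Take $\hat x=x^\dagger$ and $\lambda=\alpha/2$, so that $\nu=\lambda-1>2\mu$. By (9), $U_k(x^\dagger)\le C|f|$ for $k\le k_*$. Lemma 4 therefore applies with any fixed $\varepsilon$ once $|f|$ is small.

The range condition gives $|F(z_k)-y-A\zeta_k|\le C_R|\zeta_k||A\zeta_k|$. The cone condition gives $|A\zeta_k|\le2(|r_k|+\delta)$. Hence
$$g_k=A^*(A\zeta_k+d_k),\qquad |d_k|\le C(|\zeta_k||r_k|+\delta),\tag{14}$$
and, for small $|f|$,
$$\langle g_k,\zeta_k\rangle=\langle r_k,R_{z_k}A\zeta_k\rangle\ge(1-\varepsilon)|r_k|^2-C_\varepsilon\delta^2.$$

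**Energy decay.** Lemma 4 now gives
$$E_{k+1}-E_k\le-(\nu-\lambda\varepsilon)t_k(|r_k|^2+|p_k|^2)-\tfrac12c_{k-1}|\Delta_k|^2+Ct_k\delta^2.$$
From the definition of $E_k$,
$$E_k\le\tfrac{1+\varepsilon}2t_k^2(|r_k|^2+|p_k|^2)+C_\varepsilon\big(|e_k|^2+c_{k-1}|\Delta_k|^2\big).$$
Fix $4\mu<\kappa<\kappa'<2\nu$. Choose $\varepsilon$ small and then $k_0\ge\kappa'$ large. The last two inequalities imply
$$E_{n+1}\le\Big(1-\frac{\kappa'}{t_n}\Big)E_n+\frac{C}{t_n}|e_n|^2+Ct_n\delta^2\qquad(k_0\le n<k_*).\tag{15}$$

**Low frequencies.** Fix $M\ge1$. For $n\le k_*$ and $s\ge t_n$, let $P_s$ be the spectral projection of $A^*A$ for $[0,M^2/s^2]$. Put $Y_k=\max_{j\le k}|P_sw_j|$. The identities
$$e_0=\frac{w_0}a,\qquad e_{k+1}=\frac{ke_k+w_{k+1}}{t_k},\qquad \zeta_k=\frac{ke_k+w_k}{t_k}$$
show that $e_k$ and $\zeta_k$ are convex combinations of $w_0/a,\dots,w_k/a$. By (12) and (14), for $k<n$,
$$Y_{k+1}\le(1+M^2/s)Y_k+(M/s)\,t_k|d_k|.$$
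We have $Y_0\le a(M/s)^{2\mu}|f|$, $t_k|d_k|\le C(E_k+t_k\delta)$ and $n\le s$. Iterating the recursion gives
$$|P_se_n|+|P_s\zeta_n|\le C_M\Big(|f|s^{-2\mu}+s\delta+\frac1s\sum_{k<n}E_k\Big).\tag{16}$$

**High frequencies.** For $s=t_n$, the cone condition gives
$$|(I-P_s)e_n|\le\frac{t_n}M|Ae_n|\le\frac CM\big(\sqrt{E_n}+t_n\delta\big).$$
Fix $M$ so large that the resulting $E_n$ term in (15) is at most $(\kappa'-\kappa)E_n/t_n$. Then
$$E_{n+1}\le\Big(1-\frac\kappa{t_n}\Big)E_n+\frac C{t_n}\Big(|f|t_n^{-2\mu}+t_n\delta+\frac1{t_n}\sum_{k<n}E_k\Big)^2.\tag{17}$$

**Induction.** Put $T=(|f|/\delta)^{1/(2\mu+1)}\ge1$ and $m=\lceil T\rceil$, so that $T\delta=|f|T^{-2\mu}$. We claim that, for a large constant $K$ and $|f|\le1/K$,
$$E_n\le K|f|^2t_n^{-4\mu}\qquad(n\le\min\{m,k_*\}).\tag{18}$$
For $n\le k_0$ this follows from $E_n\le C|f|^2$.

For the induction step, note that $\sum_{k<n}t_k^{-4\mu}\le Ct_n^{1-2\mu}$ for $0<\mu\le\frac12$. Since $n\le m$ and $K|f|\le1$, the last bracket in (17) is at most $C|f|t_n^{-2\mu}$, with $C$ independent of $K$. For large $K$,
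$$E_{n+1}\le K|f|^2t_n^{-4\mu}\Big(1-\frac{\kappa-C/K}{t_n}\Big)\le K|f|^2t_n^{-4\mu}\Big(1-\frac{4\mu}{t_n}\Big)\le K|f|^2t_{n+1}^{-4\mu}.$$
This proves (18).

**Conclusion.** If $k_*\ge m$, then (13), (5) and (18) give $|\zeta_{k_*}|\le CT\delta$ and $k_*\le CT$.

If $k_*<m$, take $n=k_*$ and $s=t_m$ in (16). By (18), $|P_s\zeta_{k_*}|\le CT\delta$. The stopping rule gives
$$|(I-P_s)\zeta_{k_*}|\le s|A\zeta_{k_*}|\le2s(\tau+1)\delta\le CT\delta.$$
In both cases the asserted bounds follow. ∎

## 5. Proof of Theorem 2

In this section the data are $0$, and auxiliary notation is reset. We first construct controlled trajectories of Nesterov's differential equation that travel far from the origin. We then realize them as iterations (1).

Fix a smooth radial cutoff $\chi_0$ that equals $1$ near $0$ and has compact support in the open unit ball. Let $C_0\ge1$ bound the first two derivatives of $\Theta(y)=\chi_0(y)y$ in dimensions at most $4$. For $0\le\eta_0<\eta$ put
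$$\epsilon(\eta_0)=\frac{(1-\eta)(\eta-\eta_0)}{6C_0}.$$

**Definition.** A smooth curve $X:[0,T]\to\mathbb R^n$, $n\le3$, is *$\gamma$-admissible* if $|X(0)|=1$, $\dot X(0)=0$, and
$$\ddot X+\frac\alpha t\dot X+\Lambda(\xi+d_1+d_2)=0,\qquad \xi=\Lambda X.\tag{19}$$
Here $\Lambda$ is a diagonal matrix with diagonal entries in $(0,1]$. The controls $d_1,d_2$ are smooth and compactly supported in $(0,T)$, and for some $\eta_0\in[0,\eta)$ they satisfy
$$d_1\perp\dot\xi,\qquad |d_1|\le\eta_0|\xi|,\qquad |d_2|\le\min\{\epsilon(\eta_0),\gamma|\dot\xi|\}\,|\xi|.\tag{20}$$

Let $\varphi$ be the even power-series solution of $\ddot\varphi+\frac\alpha t\dot\varphi+\varphi=0$ with $\varphi(0)=1$. For small $t>0$ we have $\varphi>0>\dot\varphi$.

### 5.1 Curves with large excursions

**Lemma 6.** Let $G>0$.

- (a) If $(\alpha-1)(1-\eta)\le1$, then for *every* $\gamma>0$ there is a $\gamma$-admissible curve with $\max|X|\ge G$.
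- (b) For any $\alpha>1$ and $\eta\in(0,1)$, there is such a curve for *some* $\gamma>0$.

*Proof of (b).* Take $n=1$, $\Lambda=1$, $X=u$, $\eta_0=0$, $d_1=0$ and $\epsilon=\epsilon(0)<\frac14$. Write $(u,\dot u)=R(\cos\vartheta,-\sin\vartheta)$. Use the feedback
$$d_2=-\epsilon\chi(t)\,u^2\dot u/R^2,$$
where $\chi$ rises smoothly from $0$ to $1$ on $[1,2]$. Then
$$(\log R)'=-\frac\alpha t\sin^2\vartheta+\epsilon\chi\sin^2\vartheta\cos^2\vartheta,\qquad|\dot\vartheta-1|\le\frac\alpha t+\epsilon.$$
So the solution is global and $R>0$. For large $t$ we have $\dot\vartheta\in[\frac12,\frac32]$, and each full turn increases $\log R$ by at least $\epsilon\pi/6-O(1/t)$. Hence $u$ is unbounded. Switch the control off smoothly after $|u|$ exceeds $G$. Then (20) holds with $\gamma=\epsilon/\min_{[0,T]}R$.

*Proof of (a).* Let $\Gamma>1$ be large. We first work in the plane, with $\Lambda=I$ and $X=u$. Put
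$$R=(|u|^2+|\dot u|^2)^{1/2},\qquad m=\det(u,\dot u).$$
As long as $d_2=0$, $R$ is nonincreasing, because $d_1\perp\dot u$. The number $\eta_0\in[\eta/2,\eta)$ will be chosen in Step 2.

**Step 1: create angular momentum.** Start with $u=(\varphi,0)$. On a short interval where $\langle u,\dot u\rangle<0$, apply $d_1=b(t)\dot u^\perp$. Here $\perp$ is rotation by $\pi/2$, and $b\ge0$ is a nonzero bump so small that $\langle u,\dot u\rangle$ stays negative and $|d_1|\le\frac\eta2|u|$. Since
$$(t^\alpha m)'=-t^\alpha b\langle u,\dot u\rangle,$$
we have $m>0$ afterwards.

Let $\Pi$ be the orthogonal projection onto the line perpendicular to $\dot u$. Smoothly switch on the feedback $d_1=-\eta_0\Pi u$. During the switch $|\dot m|\le\alpha/t+1$. We can therefore complete it at a time $t_0<1$ with $m(t_0)\ge m_0>0$, where $t_0$ and $m_0$ do not depend on $\eta_0$.

**Step 2: make $tR$ large.** Put
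$$Z_0=\tfrac12t_0^2m_0,\qquad \Delta=(\alpha-1)(\eta-\eta_0),\qquad t_1=2\gamma\Gamma/\epsilon(\eta_0).$$
The product $t_1\Delta$ does not depend on $\eta_0$. So we can choose $\eta_0$ close enough to $\eta$ that
$$t_1\ge\Gamma,\qquad(2t_1/t_0)^\Delta\le2,\qquad2\Delta\le(1-\eta)\gamma Z_0/\Gamma.\tag{21}$$
For $t\ge t_0$ use
$$d_1=-\eta_0\Pi u,\qquad d_2=-\gamma\chi(t)|u|\dot u,$$
where $\chi$ rises smoothly from $0$ to $1$ on $[t_1,2t_1]$. By the choice of $t_1$, these controls satisfy (20) while $tR\le2\Gamma$.

With $\kappa=\alpha/t-\gamma\chi|u|$, equation (19) gives
$$(\log m)'=-\kappa-\eta_0\frac{\langle u,\dot u\rangle}{|\dot u|^2},\qquad(\log|\dot u|)'=-\kappa-\frac{\langle u,\dot u\rangle}{|\dot u|^2}.$$
Thus $Z=t^{2-\eta_0}m|\dot u|^{-\eta_0}$ satisfies $Z(t_0)\ge2Z_0$ and
$$t(\log Z)'=1-(\alpha-1)(1-\eta_0)+(1-\eta_0)\gamma\chi\,t|u|\ \ge\ -\Delta+(1-\eta)\gamma\chi\,t|u|.\tag{22}$$
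The inequality uses the hypothesis $(\alpha-1)(1-\eta)\le1$.

Suppose that $tR$ never reaches $\Gamma$. Since $m\le|u||\dot u|$,
$$Z\le(t|u|)(t|\dot u|)^{1-\eta_0}\le\Gamma\,t|u|\le\Gamma^2.\tag{23}$$
By (22), $Z$ has a positive lower bound on bounded intervals. By (23), so do $|u|$ and $|\dot u|$, and the solution is global. By (21) and (22), $Z(2t_1)\ge Z_0$. For $t\ge2t_1$, (21)–(23) give $t(\log Z)'\ge\Delta$ whenever $Z\ge Z_0$. Hence $Z\to\infty$, contradicting (23).

So $tR$ reaches $\Gamma$. This happens at a time at least $\Gamma$, because $R\le1$ up to time $t_1$. At that time, switch both controls off smoothly over an interval so short that $u,\dot u\neq0$ and $tR\in[\Gamma/2,2\Gamma]$ throughout. Its endpoint $S$ satisfies
$$S\ge\Gamma,\qquad SR(S)\ge\Gamma/2.$$

**Step 3: convert energy into displacement.** Add a third coordinate $s$ that vanishes on $[0,S]$, and take $\Lambda=\operatorname{diag}(1,1,1/S)$. From now on $d_2=0$, so (19) and (20) are homogeneous. We may therefore normalize $R(S)=1$.

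Fix a small $c>0$, depending only on $\alpha$, and a nonzero smooth function $\psi_0$ with $0\le\psi_0\le\eta/4$ and compact support in $(1,1+c)$. On $[S,(1+c)S]$ put $\psi(t)=\psi_0(t/S)$ and
$$d_1=\psi|u|^2\big(S^{-1}\dot s\,\dot u,\ -|\dot u|^2\big).$$
This vector is perpendicular to $\dot\xi=(\dot u,\dot s/S)$. Hence $|\xi|^2+|\dot X|^2\le1$, and so $|d_1|\le2\psi|u|\le\eta_0|\xi|$.

Moreover $|\ddot u+u|\le(\alpha+1)/S$. By variation of constants, $(u,\dot u)$ stays within $(\alpha+1)c$ of $(v,\dot v)$, where $\ddot v+v=0$ and $|v|^2+|\dot v|^2=1$. For such a solution,
$$|v|^2=\tfrac12\big(1+\varrho\cos(2t+\phi)\big)$$
with constants $\phi$ and $|\varrho|\le1$. For small $c$ we obtain
$$|u|^2|\dot u|^2\ge\tfrac14\sin^2(2t+\phi)-\tfrac1{16}.$$

The third coordinate satisfies
$$\ddot s+\frac\alpha t\dot s+S^{-2}s=S^{-1}\psi|u|^2|\dot u|^2.$$
Multiply by $\psi$ and integrate. After integration by parts, the left side is at most $C\max|s|/S$. By the Riemann–Lebesgue lemma, the right side is at least $\frac1{16}\int\psi_0^2-o(1)$ as $S\to\infty$, uniformly in $\phi$.

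Thus, for large $\Gamma$, $\max|s|\ge c'S$ with $c'=c'(\alpha,\eta)>0$. Undoing the normalization gives $\max|s|\ge c'SR(S)\ge c'\Gamma/2$. This exceeds $G$ for large $\Gamma$. ∎

### 5.2 Two tools

The first tool prescribes a derivative on a compact set with almost no loss in the cone constant.

**Lemma 7.** Let $K\subset\mathbb R^n$ be compact. Let $N:\mathbb R^n\to\mathbb R^n$ be smooth, with $N=0$ and $\|N'\|\le\eta_0$ on $K$. Let $\eta_0<\eta_1<1$. Then there is a smooth map $H$ such that:

- $H(y)=y$ and $H'(y)=I+N'(y)$ on $K$;
- $H$ is the identity outside any prescribed neighbourhood of $K$;
- $H$ satisfies (TC$_{\eta_1}$) and $|H(\tilde y)-H(y)|\ge(1-\eta_1)|\tilde y-y|$ on $\mathbb R^n$.

*Proof.* We may assume that $N$ has compact support. Let $D$ be a regularized distance to $K$: a Lipschitz function, smooth off $K$, and comparable to $\operatorname{dist}(\cdot,K)$ [18, Ch. VI, §2]. Then $|N|\le CD$.

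For small $\varepsilon>0$ choose a smooth nonincreasing $\psi$ that equals $1$ near $0$, vanishes on $[\varepsilon,\infty)$, and satisfies $|t\psi'(t)|\le\varepsilon$. This is possible because $\int_0^\varepsilon dt/t=\infty$. Put $\chi=\psi(D)$ and $H=\mathrm{id}+\chi N$. The first two properties hold.

Let $v=\tilde y-y$, $M=N'(y)$ and $s=\chi(y)$. Then
$$H'(y)v=v+sMv+O(\varepsilon)|v|.\tag{24}$$
We claim that, for some $s'\in[0,s]$,
$$H(\tilde y)-H(y)=v+s'Mv+O(\sqrt\varepsilon)|v|.\tag{25}$$
If $|v|>\sqrt\varepsilon$, take $s'=0$ and use $|\chi N|\le C\varepsilon$. Otherwise label the two points $y',y''$ so that $D(y'')\le D(y')$, and put $s'=\chi(y')\le s$. Then
$$(\chi N)(\tilde y)-(\chi N)(y)=s'\big(N(\tilde y)-N(y)\big)+\big(\chi(\tilde y)-\chi(y)\big)N(y'').$$
The first term is $s'Mv+O(|v|^2)$. The second vanishes if $D(y'')=0$. Otherwise it is $O(\varepsilon)|v|$, because $|\chi(\tilde y)-\chi(y)|\le C\varepsilon|v|/D(y'')$. This proves (25).

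Unless $s=0$, we have $\|M\|\le\eta_0+O(\varepsilon)$. So (24) and (25) give
$$|H(\tilde y)-H(y)-H'(y)v|\le\big((1-s')\eta_0+C\sqrt\varepsilon\big)|v|,$$
$$|H(\tilde y)-H(y)|\ge\big(1-s'\eta_0-C\sqrt\varepsilon\big)|v|.$$
Since $1-s'\eta_0\ge\max\{1-s',1-\eta_0\}$, the third property follows for small $\varepsilon$. ∎

The second tool is the continuous limit of [13], which we need without convexity.

**Lemma 8.** Let $\Phi(t,x)$ be Lipschitz in $x$, uniformly for $t\in[0,T]$. Let $X$ be smooth on $[0,T]$, with $\dot X(0)=0$ and $\ddot X+\frac\alpha t\dot X+\Phi(t,X)=0$. Define
$$x_{-1}=x_0=X(0),\qquad z_k=x_k+\beta_k(x_k-x_{k-1}),\qquad x_{k+1}=z_k-h^2\Phi(kh,z_k),$$
and $V_k=(x_k-x_{k-1})/h$. Then, as $h\to0$,
$$\max_{kh\le T}\big(|x_k-X(kh)|+|V_k-\dot X(kh)|\big)\to0.$$

*Proof.* The recursion is
$$V_{k+1}=\beta_kV_k-h\Phi(kh,x_k+h\beta_kV_k),\qquad x_{k+1}=x_k+hV_{k+1}.$$
For $k\ge1$ this step is $(1+Ch)$-Lipschitz in the norm $|x|+|V|$. We have $\beta_k=1-\alpha/k+O(k^{-2})$ and $|\dot X(kh)|\le Ckh$. Hence $(X(kh),\dot X(kh))$ satisfies the recursion with defect $O(h^2+h/k)$. The error at $k=1$ is $O(h)$. Summing the defects gives a total error $O(h\log(1/h))$. ∎

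### 5.3 From curves to operators

**Proposition 9.** Let $X$ be a $\gamma$-admissible curve in $\mathbb R^n$. For small $h>0$ there is a smooth injective map $F_h:\mathbb R^{n+1}\to\mathbb R^{n+1}$ that satisfies (TC$_\eta$) globally, with
$$F_h(0)=0,\qquad\sup\|F_h'\|=O(h),\qquad\operatorname{Lip}(F_h')\le4C_0\gamma+O(h).$$
Its iterates (1) from $(X(0),1)$ satisfy $\sup_k|x_k|\ge\max|X|-o(1)$ as $h\to0$.

*Proof.* **A clock.** Append the coordinate $\varphi(bt)$ to $X$, the entry $b$ to $\Lambda$, and zeros to the controls. Choose $b\in(0,1]$ so that $\varphi>0>\dot\varphi$ on $(0,bT]$. Conditions (19) and (20) persist. The last coordinate of $\xi$ is now positive and has negative derivative on $(0,T]$. In particular, $\xi$ is injective and avoids $0$.

Put $M_i=\xi d_i^{\top}/|\xi|^2$. Then
$$M_i^\top\xi=d_i,\qquad M_1\dot\xi=0,\qquad\|M_1\|\le\eta_0,\qquad\|M_2\|\le\min\{\epsilon(\eta_0),\gamma|\dot\xi|\}.$$

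**Realizing $d_1$.** Define $N(y)=M_1(t)(y-\xi(t))$, where $t$ is the time at which $\xi(t)$ and $y$ have the same last coordinate. Put $N(y)=0$ if there is no such time. This map is smooth, because $M_1$ is compactly supported in $(0,T)$. It vanishes on the curve, and $N'(\xi(t))=M_1(t)$ because $M_1\dot\xi=0$.

Take $H$ from Lemma 7 with $K=\xi([0,T])$ and $\eta_1=(\eta+\eta_0)/2$, using a bounded neighbourhood of $K$ that excludes $0$. Define
$$\Phi(t,x)=\Lambda\big(H'(\Lambda x)+M_2(t)\big)^\top H(\Lambda x).$$
This map is uniformly Lipschitz in $x$, and $\Phi(t,X(t))=\Lambda(\xi+d_1+d_2)$. Let $x_k,z_k$ be the sequences of Lemma 8, and put $\xi_k=\Lambda z_k$ for $kh\le T$.

**Separation.** Call $k$ *active* if $M_2(kh)\ne0$. For small $h$, every active $k$ satisfies
$$|\xi_j-\xi_k|\ge\tfrac12h|\dot\xi(kh)|\qquad(j\ne k).\tag{26}$$
Indeed, $|\dot\xi|$ has a positive lower bound on the support of $M_2$. Lemma 8 gives $\xi_{j+1}-\xi_j=h\dot\xi(jh)+o(h)$, uniformly for $jh$ bounded away from $0$. This proves (26) when $|j-k|h$ is below a small fixed constant. For the other $j$, use the injectivity of $\xi$ and $\xi_j=\xi(jh)+o(1)$.

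**Realizing $d_2$.** Put $\rho_k=h|\dot\xi(kh)|/4$ and
$$N_h(y)=\sum_{k\text{ active}}\rho_k\,M_2(kh)\,\Theta\Big(\frac{y-\xi_k}{\rho_k}\Big),\qquad F_h(x)=h\,(H+N_h)(\Lambda x).$$
By (26), the summands have disjoint supports, and none contains any other $\xi_j$. For small $h$, none contains $0$. Therefore $F_h(0)=0$, and $N_h(\xi_k)=0$, $N_h'(\xi_k)=M_2(kh)$ for all $kh\le T$. Consequently
$$F_h'(z_k)^\top F_h(z_k)=h^2\Phi(kh,z_k).$$
So $x_k,z_k$ are the iterates (1) of $F_h$, and Lemma 8 gives the claimed excursion.

We also have $\|N_h'\|\le C_0\epsilon(\eta_0)$ and $\|N_h''\|\le4C_0\gamma/h$. These give the derivative bounds.

Finally, put $\epsilon'=(\eta-\eta_0)/6$ and $\ell=|H(\tilde y)-H(y)|\ge(1-\eta)|\tilde y-y|$. The increment of $H+N_h$ between $y$ and $\tilde y$ has norm at least $(1-\epsilon')\ell$. Its linearization error is at most
$$(\eta_1+2\epsilon')\ell=(\eta-\epsilon')\ell\le\eta(1-\epsilon')\ell.$$
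Thus $H+N_h$ is injective and satisfies (TC$_\eta$). Both properties pass to $F_h$. ∎

### 5.4 The operator on $\ell^2$

For each $j\ge1$, take a curve from Lemma 6 with $G=2\cdot4^j$. In case (a), use $\gamma=2^{-j}/(8C_0)$. With $F_h$ from Proposition 9, put
$$F^{(j)}(x)=2^{-j}F_h(2^jx).$$
This rescaling multiplies the iterates by $2^{-j}$. For small $h$, there is thus a starting point $x_0^{(j)}$ of norm $\sqrt2\,2^{-j}$ whose iterates reach norm at least $2^j$. By decreasing $h$ we can make $q_j=\sup\|(F^{(j)})'\|$ arbitrarily small. We require $q_j\le2^{-j}$.

In case (a), the derivative of $F^{(j)}$ has Lipschitz constant at most $\frac12+O(h)\le1$.

In case (b), it has a Lipschitz constant $L_j$ that is independent of small $h$. Choose $h$ so that $\omega(t)\ge L_jt$ on $[0,2q_j/L_j]$. Since $\omega$ is nondecreasing,
$$\|(F^{(j)})'(x)-(F^{(j)})'(\tilde x)\|\le\min\{L_j|x-\tilde x|,2q_j\}\le\omega(|x-\tilde x|).$$

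Let $F=\bigoplus_jF^{(j)}$ on the Hilbert sum of these spaces, which we identify with $\ell^2$. The common modulus $\omega$ shows that $F$ is $C^1$ and that its block-diagonal derivative has modulus $\omega$. The map $F$ is injective and $\|F'\|\le\frac12$. It is compact because $q_j\to0$. Squaring and summing the cone conditions of the blocks gives (TC$_\eta$).

Iteration (1) acts on each block separately. It is therefore unbounded from
$$x_0=(0,\dots,0,x_0^{(i)},x_0^{(i+1)},\dots),$$
and this point has norm $O(2^{-i})$.

For fixed $k$, the $j$th block of $z_k$ is $x_0^{(j)}+O(q_j^2)|x_0^{(j)}|$ as $j\to\infty$. Thus $z_k\neq0$, and hence $F(z_k)\ne0$, for every $k$. With $y^\delta=0$ it follows that $k_*\to\infty$ as $\delta\to0$. This proves the last assertion of Theorem 2. ∎
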